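\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathrm S^{n-1}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}{\mathrm c}
\newcommand{\dd}{\mathrm d}
\newcommand{\nn}{\mathsf n}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Cal}{\mathcal B}
\newcommand{\Pen}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Up}{\Upsilon}

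\title{The ground state of designer gravity\\ in the spin setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anti-de Sitter gravity coupled to a scalar field slightly above the
Breitenlohner--Freedman bound admits boundary conditions which depend on an
arbitrary function. Hertog and Horowitz conjectured that the energy is then
minimized by the static spherical soliton at the global minimum of an effective
potential. We prove this for maximal initial data on spin manifolds, for a class
of potentials in all dimensions which contains the supergravity potential of the
original conjecture. We assume neither symmetry nor smallness. The inequality
allows horizons and arbitrary further ends, and in their absence only solitons
attain it. The proof uses a Callias operator whose potential depends on the
spinor itself. This potential is the Legendre transform of the value function
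of the spherically symmetric problem.
\end{abstract}

\section{Introduction and main results}

A positive energy theorem identifies the state of least energy among the
solutions of Einstein's equations with given behaviour at infinity. If gravity
is coupled to a scalar field $\phi$ with potential $U$, then every maximal
spacelike slice $(M,g)$ of dimension $n\geq3$ satisfies
\begin{equation}\label{eq:constraint}
 \scal_g\geq|\dd\phi|^2+2U(\phi).
\end{equation}
In vacuum with a negative cosmological constant, Witten's method \cite{Wi} shows
that the state of least energy is hyperbolic space \cite{Wa,CH}.

The situation is richer if $U$ has a local maximum $U(0)=-n(n-1)/2$ with
$U''(0)=-\lambda(n-\lambda)$, where $\lambda$ is slightly below $n/2$. The field
then behaves like
\begin{equation}\label{eq:falloff}
 \phi=\alpha r^{-\lambda}+\beta r^{\lambda-n}+o(r^{\lambda-n}),
\end{equation}
where $\alpha$ and $\beta$ are functions on the sphere at infinity. Every
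function $W$ defines a boundary condition $\beta=W'(\alpha)$ with a conserved
energy \cite{HM,HMTZ,AM}
\begin{equation}\label{eq:energy}
 E_W=\int_{\Sph}\bigl(\mu+(n-2\lambda)W(\alpha)\bigr).
\end{equation}
The energy aspect $\mu$ is recalled in Subsection~\ref{ss:ends}. These theories
are known as \emph{designer gravity}.

A \emph{soliton} is a static spherically symmetric solution on $\R^n$ with these
asymptotics. We put
\begin{equation}\label{eq:W0}
 W_0(a)=\frac1{n-2\lambda}\inf\{\mu:\text{solitons with }\alpha=a\},
 \qquad \V=W+W_0,
\end{equation}
and call $\V$ the \emph{effective potential}. Hertog and Horowitz considered the
case, observed numerically, where the solitons trace out a graph
$\beta=\beta_s(\alpha)$, and they defined $W_0(a)=-\int_0^a\beta_s$. By
Proposition~\ref{prop:W0}, the two definitions agree in that case.

\begin{conj}[Hertog--Horowitz \cite{HH}]\label{conj}
If $\V$ has a global minimum, then the energy is bounded from below, and the
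solution of least energy is the soliton associated with this minimum.
\end{conj}

Lower bounds for the energy were obtained by Hertog and Hollands \cite{HHo},
Amsel and Marolf \cite{AM}, and Amsel, Hertog, Hollands and Marolf \cite{AHHM}.
The strongest one known to us is due to Faulkner, Horowitz and Roberts
\cite{FHR}. It reads
\begin{equation}\label{eq:FHR}
 E_W\geq(n-2\lambda)\int_{\Sph}\bigl(W(\alpha)+c_U|\alpha|^{n/\lambda}\bigr),
\end{equation}
with a coefficient $c_U$ determined by $U$. All these works use Witten's
argument with a superpotential $P(\phi)$, following Boucher \cite{Bo} and
Townsend \cite{To}. No bound of this kind is attained by a non-trivial soliton,
as one sees from the last term of \eqref{eq:bogomolny} below. To our knowledge,
the second half of the conjecture has remained open, even for time-symmetric
data.

We work with the following potentials.

\begin{defi}
A smooth function $U\colon\R\to\R$ is \emph{admissible} if the following hold.
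\begin{enumerate}
\item[(U1)] $U(\phi)=-\frac{n(n-1)}2-\frac{\lambda(n-\lambda)}2\phi^2+O(\phi^4)$
as $\phi\to0$, where $\max\{\frac n4,\frac n2-1\}<\lambda<\frac n2$.
\item[(U2)] There is $P\in C^1(\R)$ such that $2U\geq(n-1)^2P'^2-n(n-1)P^2$ on
$\R$, and $P(\phi)=1+\frac{\lambda}{2(n-1)}\phi^2+O(|\phi|^{n/\lambda})$ as
$\phi\to0$.
\item[(U3)] $\sup U<0$, and $|U'|\leq\frac2{\sqrt{n-1}}|U|$ outside a compact
set.
\end{enumerate}
\end{defi}

Condition (U1) describes the range in which \eqref{eq:falloff} has no
intermediate terms. Condition (U2) is the superpotential hypothesis of
\cite{AHHM,FHR}. Condition (U3) is our own. Its first part provides a convexity
property, and its second part ensures that symmetric minimizers have a regular
center.

Our first result replaces the power of $|\alpha|$ in \eqref{eq:FHR} by the
optimal function.

\begin{thmx}\label{thm:A}
Let $U$ be admissible. Let $(M,g)$ be a complete connected spin manifold of
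dimension $n\geq3$ whose boundary is compact and minimal, or empty. Let
$\phi\in C^\infty(M)$ satisfy \eqref{eq:constraint}, and let $\E$ be an
asymptotically hyperbolic end of $(M,g,\phi)$. Then, for every continuous $W$,
the energy of $\E$ satisfies
\begin{equation}\label{eq:main}
 E_W\geq(n-2\lambda)\int_{\Sph}\V(\alpha).
\end{equation}
If equality holds, and $M$ has no boundary and no other ends, then $(M,g,\phi)$
is isometric to a soliton.
\end{thmx}

\begin{thmx}\label{thm:B}
Let $U$ be admissible, let $W\in C^1(\R)$, and suppose that $\V$ attains its
global minimum at $a$. Then there is a soliton with
\[
 \alpha=a,\qquad\beta=W'(a),\qquad E_W=(n-2\lambda)|\Sph|\,\V(a).
\]
It minimizes $E_W$ among all data as in Theorem~\ref{thm:A}. Every minimizer
without boundary and without other ends is a soliton.
\end{thmx}

The conjecture was originally made for $n=3$ and $U=-2-\cosh(\sqrt2\phi)$, which
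is a truncation of $\mathcal N=8$ gauged supergravity. This potential is
admissible with $\lambda=1$ and $P=\cosh(\phi/\sqrt2)$. Since orientable
three-manifolds are spin, we obtain the following.

\begin{corx}
For $n=3$ and $U=-2-\cosh(\sqrt2\phi)$, Conjecture~\ref{conj} holds for every
$W\in C^1(\R)$ and all complete orientable maximal initial data.
\end{corx}

These are statements about the Riemannian inequality \eqref{eq:constraint}, like
the solution of the Horowitz--Myers conjecture by Brendle and Hung \cite{BH}.
The earlier non-sharp bounds also apply to slices which are not maximal. We do
not prove the sharp bound for such slices.

Behind Theorem~\ref{thm:A} lies a comparison principle for compact manifolds.
Let $h(R,a)$ be the largest boundary mean curvature of a static spherically
symmetric ball with area radius $R$ and boundary value $\phi=a$. We show in
Section~\ref{sec:round} that this maximum exists.

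\begin{thmx}\label{thm:D}
Let $U$ be admissible. Let $(X,g)$ be a compact connected spin manifold whose
boundary is a round sphere of radius $R$, and let $\phi\in C^\infty(X)$ satisfy
\eqref{eq:constraint}. Then $H\leq h(R,\phi)$ at some point of $\partial X$.
\end{thmx}

For $\phi=0$, this is contained in the work of Hijazi, Montiel and Rold\'an
\cite{HMR}.

Our method grows out of the treatment of the positive mass theorem by Cecchini
and Zeidler \cite{CZ}. They keep the metric fixed and replace the Dirac operator
by a Callias operator $D+\psi\sigma$, where the potential $\psi$ is designed to
solve a first order differential inequality. We take over this idea, along with
their chiral boundary conditions and their use of the Penrose operator to obtain
sharp constants.

In \cite{CZ}, the potential is a function of a distance. In our problem it has
to depend on the radius in the soliton, and a general manifold offers no
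function which could play this role. We read off a substitute from the spinor
$u$, namely the ratio $t=|J|/|u|^2$, where $J$ is the current of $u$. For a
suitable Killing spinor on hyperbolic space, $t$ is the hyperbolic tangent of
the distance to a point. With a potential depending on $t$ and $\phi$, the Dirac
equation becomes semilinear, and the Riccati inequality of \cite{CZ} turns into
a Hamilton--Jacobi inequality. The relation between superpotentials and
Hamilton--Jacobi theory is known for domain walls \cite{ST}. The new observation
is that our inequality is Legendre dual to the one which governs spherically
symmetric data. The spinor argument therefore loses nothing against the
symmetric problem.

Section~\ref{sec:callias} develops the nonlinear Callias operator. In
Section~\ref{sec:round} we construct its potential and prove
Theorem~\ref{thm:D}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
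Section~\ref{sec:ground}.

\section{Callias operators with spinor-dependent potentials}\label{sec:callias}

We fix an admissible potential $U$ and abbreviate
\[
 m=n-1,\qquad \Up=-2U/m .
\]
The mean curvature $H$ of a boundary is the divergence of its outward unit
normal $\nn$.

\subsection{Asymptotically hyperbolic ends and solitons}\label{ss:ends}

Let $g_{\mathrm S}$ be the unit round metric on $\Sph$, and let
$g_{\mathrm H}=(1+r^2)^{-1}\dd r^2+r^2g_{\mathrm S}$.

\begin{defi}\label{def:end}
An end $\E\cong(r_0,\infty)\times\Sph$ of $(M,g,\phi)$ is \emph{asymptotically
hyperbolic} if the following hold as $r\to\infty$.
\begin{enumerate}
\item[(i)] For some $\epsilon>0$, the tensor $g-g_{\mathrm H}$ and its first two
derivatives are $O(r^{-\epsilon})$ with respect to $g_{\mathrm H}$. The metric
$g_r$ induced on the coordinate sphere $\Sigma_r$ satisfies
$r^{-2}g_r=g_{\mathrm S}+O(r^{1-n})$ in $C^1(\Sph)$.
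\item[(ii)] The functions $r^\lambda\phi$ and
\begin{equation}\label{eq:mu}
 \mu_r=r^n\Bigl(m\sqrt{1+r^{-2}}+\frac\lambda2\phi^2-H_{\Sigma_r}\Bigr)
\end{equation}
converge uniformly on $\Sph$. Their limits are denoted by $\alpha$ and $\mu$.
\end{enumerate}
The energy of the end is defined by \eqref{eq:energy}.
\end{defi}

This covers the usual fall-off conditions \cite{HM,HMTZ}, and \eqref{eq:mu} is
the Brown--York energy density with the usual subtractions. For example, let
$n=3$, $\lambda=1$ and
$g=(r^2+1+\alpha^2/2-M_0/r+\dots)^{-1}\dd r^2+r^2g_{\mathrm S}$. Then we recover
the expression $E_W=4\pi(M_0+\alpha\beta+W)$ of \cite{HH}.

Consider spherically symmetric data
\[
 g=\frac{\dd r^2}{r^2y}+r^2g_{\mathrm S},\qquad\phi=\varphi,
\]
where $y>0$ and $\varphi$ are functions of $\tau=\log r$. A dot denotes
$\dd/\dd\tau$. The spheres have mean curvature $m\sqrt y$, and the static field
equations reduce to
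\begin{align}
 \dot y+(n+\dot\varphi^2/m)\,y&=(n-2)r^{-2}+\Up(\varphi),\label{eq:ode1}\\
 \tfrac{\dd}{\dd\tau}(y\dot\varphi)+(n+\dot\varphi^2/m)\,y\dot\varphi
 &=U'(\varphi).\label{eq:ode2}
\end{align}
The constraint \eqref{eq:constraint} is \eqref{eq:ode1} with $\leq$ in place of
equality. A \emph{static ball} is a solution of \eqref{eq:ode1} and
\eqref{eq:ode2} on $\{r\leq R\}\subset\R^n$ which is smooth at the origin. A
\emph{soliton} is such a solution on all of $\R^n$ which satisfies
Definition~\ref{def:end} and \eqref{eq:falloff}.

\subsection{The operator}

Let $(X,g)$ be a spin manifold and let $\phi\in C^\infty(X)$. As in
\cite[\S2.3]{CZ}, let $S$ be the sum of two copies of the spinor bundle. It
carries a skew-adjoint Clifford multiplication $\cl$, a Dirac operator $D$, and
a parallel self-adjoint involution $\sigma$ which anticommutes with $\cl$. We
always use the real part of the inner product. The Penrose operator
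$\Pen_\xi u=\nabla_\xi u+\frac1n\cl(\xi)Du$ satisfies
$|\nabla u|^2=|\Pen u|^2+\frac1n|Du|^2$.

Put $\gamma(\xi)=\cl(\xi)\sigma$. To $u\in S$ we attach
\[
 N=|u|^2,\qquad s=\langle\sigma u,u\rangle,\qquad
 \langle J,\xi\rangle=\langle\gamma(\xi)u,u\rangle,\qquad
 t=\frac{|J|}N,\qquad b=\sqrt{1-t^2},
\]
with $t=0$ if $u=0$. For an orthonormal frame $(e_i)$, the maps
$\gamma(e_1),\dots,\gamma(e_n),\sigma$ are anticommuting self-adjoint
involutions. Hence $|J|^2+s^2\leq N^2$, that is,
\begin{equation}\label{eq:sb}
 0\leq t\leq1,\qquad |s|\leq bN.
\end{equation}
For a section $u$ we have
\begin{equation}\label{eq:divJ}
 \dv J=-2\langle\sigma u,Du\rangle .
\end{equation}

\begin{defi}\label{def:super}
A \emph{generalized superpotential} is a continuous function $\omega(t,\phi)$ on
$[0,1]\times\R$ with $\inf\omega>0$ which has the following properties.
\begin{enumerate}
\item[(a)] The function $\rho=t\,\partial_t\omega$ exists and is continuous on
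$(0,1)\times\R$, and it extends continuously by zero to $t=0$. It is bounded
when $\phi$ is bounded, and $0\leq b\rho\leq\omega$. We set $\rho=0$ at $t=1$.
\item[(b)] There is a continuous function $q\geq0$ on $[0,1]\times\R$ such that
\begin{gather}
 n\omega^2+b^2\bigl(2\omega\rho-(n-2)\rho^2\bigr)=\Up+mq^2,\label{eq:HJ}\\
 t\,|\omega(t,\phi_2)-\omega(t,\phi_1)|\leq
 \int_{\phi_1}^{\phi_2}q(t,\phi)\,\dd\phi
 \qquad\text{for }\phi_1\leq\phi_2.\label{eq:q}
\end{gather}
\end{enumerate}
\end{defi}

If $\omega$ does not depend on $t$, this amounts to the inequality in (U2).

Fix a generalized superpotential. Let $\nu=J/|J|$, or any unit vector if $J=0$,
and let $\chi=\gamma(\nu)$. We define
\[
 \zeta=\frac m2\rho\,(\chi-t)u,\qquad
 F(u)=-\frac n2\omega\,\sigma u+\frac1m\cl(\nu)\zeta,\qquad
 \Cal(u)=Du-F(u).
\]
For $\rho=0$, the operator $\Cal$ is the Callias operator of \cite{CZ} with
$\psi=n\omega/2$. Since $\langle\chi u,u\rangle=tN$, we have
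\begin{equation}\label{eq:zeta}
 \langle\zeta,u\rangle=0,\qquad
 -\langle\cl(\nu)\zeta,\sigma u\rangle=\langle\zeta,\chi u\rangle
 =\frac m2b^2\rho N,\qquad |\zeta|=\frac m2b\rho|u|.
\end{equation}
The function $b\rho$ is continuous and vanishes at $t=0$ and $t=1$. Thus
$\nu\otimes\zeta$ and $F$ are continuous in $(u,\phi)$. They are homogeneous of
degree one in $u$ and bounded by $C_n\omega|u|$, where $C_n$ denotes a
dimensional constant.

\subsection{The pointwise inequality}

For a section $u$, consider the vector fields
\[
 Y=\sum_i\langle\nabla_{e_i}u+\cl(e_i)Du,u\rangle e_i,\qquad Z=\frac m2\omega J,
\]
and the quantities
\[
 Q_\xi=\Pen_\xi u+\langle\xi,\nu\rangle\zeta+\frac1n\cl(\xi)\cl(\nu)\zeta,
 \qquad G=\frac{|J\wedge\nabla\phi|^2}{4N},
\]
where $G=0$ at the zeros of $u$.

\begin{prop}\label{prop:pointwise}
Suppose that \eqref{eq:constraint} holds and that $u$ is smooth. Then $Z$ is
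locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:pointwise}
 \dv(Y+Z)\geq|Q|^2+G-\frac mn|\Cal(u)|^2 .
\end{equation}
\end{prop}

\begin{proof}
We first regard $Z$ as a function of $(u,\phi)$. Where $0<t<1$, we have
$\dd t(u')=\frac2N\langle(\chi-t)u,u'\rangle$, and so
\[
 \partial_uZ(u')=\frac m2\omega\,\dd J(u')+2\langle\zeta,u'\rangle\nu .
\]
This formula also holds where $J=0$, because $\omega$ is continuous. It holds
where $t=1$, because there $1-t$ vanishes to second order and $\omega$ is
Lipschitz in $t$. Its right-hand side is continuous in $(u,\phi)$. Together with
\eqref{eq:q}, this shows that $Z$ is locally Lipschitz.

Let $x_0$ be a point where the vector field $Z$ is differentiable. In a frame
which is synchronous at $x_0$, we write it as
\[
 \bigl[Z(u(x),\phi(x))-Z(u(x_0),\phi(x))\bigr]+Z(u(x_0),\phi(x)).
\]
The bracket is differentiable at $x_0$, and hence so is the last term. That term
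is a scalar multiple of the constant vector $J(x_0)$, so its divergence only
involves the derivative in the direction $\nu$. By \eqref{eq:divJ} and
\eqref{eq:q}, we get
\begin{equation}\label{eq:divZ}
 \dv Z\geq-m\omega\langle\sigma u,Du\rangle+2\langle\zeta,\nabla_\nu u\rangle
 -\frac m2qN|\dd\phi(\nu)| .
\end{equation}
The Schr\"odinger--Lichnerowicz formula gives
\begin{equation}\label{eq:divY}
 \dv Y=|\Pen u|^2-\frac mn|Du|^2+\frac14\scal_gN .
\end{equation}

Since $\nabla_\nu u=\Pen_\nu u-\frac1n\cl(\nu)Du$, the first two terms on the
right of \eqref{eq:divZ} add up to
$2\langle\zeta,\Pen_\nu u\rangle+\frac{2m}n\langle F,Du\rangle$. Moreover,
$Q-\Pen u$ is the orthogonal projection of $\nu\otimes\zeta$ onto the kernel of
Clifford multiplication, and its squared norm is $\frac mn|\zeta|^2$. We add
\eqref{eq:divZ} to \eqref{eq:divY} and complete both squares:
\[
 \dv(Y+Z)\geq|Q|^2-\frac mn|\Cal(u)|^2+\frac mn\bigl(|F|^2-|\zeta|^2\bigr)
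 +\frac N4\bigl(\scal_g-2mq|\dd\phi(\nu)|\bigr).
\]
By \eqref{eq:zeta}, we have
$|F|^2=\frac N4(n^2\omega^2+2nb^2\omega\rho+b^2\rho^2)$. Using $m^2-1=n(n-2)$
and \eqref{eq:HJ}, we obtain
\[
 \frac mn\bigl(|F|^2-|\zeta|^2\bigr)
 =\frac{mN}4\Bigl(n\omega^2+b^2\bigl(2\omega\rho-(n-2)\rho^2\bigr)\Bigr)
 =\frac N4\bigl(m^2q^2-2U\bigr).
\]
Finally, \eqref{eq:constraint} yields
\[
 \frac N4\bigl(\scal_g-2U+m^2q^2-2mq|\dd\phi(\nu)|\bigr)
 \geq\frac N4\bigl(|\dd\phi|^2-\dd\phi(\nu)^2\bigr)\geq G.\qedhere
\]
\end{proof}

\subsection{The boundary value problem}

Along $\partial X$, we split $S=S^+\oplus S^-$ into the eigenbundles of
$\gamma(\nn)$ and write $u=u_++u_-$. Then
\[
 \langle J,\nn\rangle=|u_+|^2-|u_-|^2,\qquad s=2\langle\sigma u_+,u_-\rangle.
\]
The intrinsic spin connection of the boundary is
$\nabla^\partial_\xi=\nabla_\xi+\frac12\cl(\nabla_\xi\nn)\cl(\nn)$. The boundary
Dirac operator $\A=\sum_{i=1}^m\cl(\nn)\cl(e_i)\nabla^\partial_{e_i}$ is
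formally self-adjoint and interchanges $S^+$ and $S^-$. We have
$\langle Y,\nn\rangle=\langle\A u,u\rangle-\frac12HN$. On each closed boundary
component $\Sigma$, it follows that
\begin{equation}\label{eq:flux}
 2\int_\Sigma\langle Y+Z,\nn\rangle=\int_\Sigma\Bigl(4\langle\A u_+,u_-\rangle
 +m\omega\bigl(|u_+|^2-|u_-|^2\bigr)-HN\Bigr).
\end{equation}

\begin{lem}\label{lem:existence}
Let $X$ be compact and let $u_0$ be a smooth section of $S^+$. Then there is
$u\in H^1(X,S)$ with $\Cal(u)=0$, $u_+=u_0$ and
\begin{equation}\label{eq:L2}
 n\int_X\omega N\leq\int_{\partial X}|u_0|^2 .
\end{equation}
\end{lem}

\begin{proof}
The condition $u_+=0$ is a self-adjoint elliptic boundary condition for
$D+\sigma$; see \cite[\S7]{BB} and \cite[\S2]{CZ}. If $u$ lies in the kernel of
this problem, then \eqref{eq:divJ} gives $2\int_XN=-\int_{\partial X}|u_-|^2$,
so $u=0$. Hence, for each $w\in L^2$, the problem
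\[
 (D+\sigma)u=F(w)+\sigma w,\qquad u_+=u_0
\]
has a unique solution $u=\mathcal T(w)\in H^1$. As $F$ is continuous and of
linear growth, the map $\mathcal T\colon L^2\to L^2$ is continuous and compact.

Suppose that $u=\varsigma\mathcal T(u)$ with $0\leq\varsigma\leq1$. Then
$Du=\varsigma F(u)-(1-\varsigma)\sigma u$ and $u_+=\varsigma u_0$. By
\eqref{eq:divJ} and \eqref{eq:zeta},
\[
 \int_X\bigl(\varsigma(n\omega+b^2\rho)+2(1-\varsigma)\bigr)N
 =\int_{\partial X}\langle J,\nn\rangle\leq\int_{\partial X}|u_0|^2 .
\]
This bounds $u$ in $L^2$ independently of $\varsigma$. The Leray--Schauder
theorem \cite[Theorem~11.3]{GT} now provides a fixed point of $\mathcal T$. The
case $\varsigma=1$ of the estimate implies \eqref{eq:L2}.
\end{proof}

The following abstract estimate is the source of all our inequalities.

\begin{thm}\label{thm:abstract}
Let $(X,g)$ be a complete connected spin manifold with compact boundary
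$\Sigma\sqcup\Sigma'$, where $\Sigma'$ is minimal or empty. Suppose that
\eqref{eq:constraint} holds. Let $u_0$ be a smooth unit section of $S^+|_\Sigma$
with $|\A u_0-\frac{mk}2\sigma u_0|\leq\varepsilon$ for constants
$k,\varepsilon\geq0$. Then, for every $\vartheta>0$, there is a section
$u=u_0+u_-\in L^2(\Sigma,S)$ such that
\begin{equation}\label{eq:abstract}
 \int_\Sigma\Bigl(mks+m\omega\bigl(1-|u_-|^2\bigr)-HN+4\varepsilon|u_-|\Bigr)
 \geq-\vartheta .
\end{equation}
If $X$ is compact, then $u$ is the trace of a solution of $\Cal(u)=0$ on $X$,
and the right-hand side can be replaced by $2\int_X(|Q|^2+G)$.
\end{thm}

\begin{proof}
By completeness, there is a smooth compactly supported function
$f\colon X\to[0,1]$ which equals one near $\partial X$ and for which
$\sup|\dd f|$ is as small as we wish. Let $X'\subseteq X$ be a compact smooth
domain which contains a neighborhood of the support of $f$. If $X$ is compact,
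we take $f=1$ and $X'=X$. Let $u$ be the solution on $X'$ from
Lemma~\ref{lem:existence} with $u_+=u_0$ on $\Sigma$ and $u_+=0$ on the rest of
$\partial X'$.

Approximate $u$ in $H^1$ by smooth sections with the same boundary values $u_+$,
and apply the divergence theorem to $f^2(Y+Z)$ for each of them. By
\eqref{eq:flux}, the flux through $\Sigma'$ is non-positive, and twice the flux
through $\Sigma$ is at most the left-hand side of \eqref{eq:abstract}. In the
interior we use \eqref{eq:pointwise} and the bound
\[
 |Y+Z|\leq|u|\bigl(|\Pen u|+|Du|\bigr)+\frac m2\omega N
 \leq|u|\bigl(|Q|+|\Cal(u)|\bigr)+C_n\omega N .
\]
All terms converge under the approximation. Thus the left-hand side of
\eqref{eq:abstract} is at least
\[
 2\int_{X'}\Bigl(f^2\bigl(|Q|^2+G\bigr)
 -2f|\dd f|\bigl(|u||Q|+C_n\omega N\bigr)\Bigr).
\]
For $f=1$, this is the claim. In general, the last expression is at least
$-2\int_{X'}(|\dd f|^2+2C_n|\dd f|\omega)N$. By \eqref{eq:L2} and
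$\inf\omega>0$, it exceeds $-\vartheta$ once $\sup|\dd f|$ is small enough.
\end{proof}

\section{The mean curvature of round boundaries}\label{sec:round}

The aim of this section is Theorem~\ref{thm:D}. It rests on the existence of an
optimal potential.

\begin{thm}\label{thm:potential}
The maximum $h(R,\phi)$ exists for all $R>0$ and $\phi\in\R$. There is a
generalized superpotential $\omega$ such that $\sqrt{\Up/n}\leq\omega\leq|P|$
and
\begin{equation}\label{eq:young}
 t\,\omega(t,\phi)+\frac bR\leq\frac{h(R,\phi)}m
 \qquad\text{for all }t\in[0,1],\ R>0,\ \phi\in\R .
\end{equation}
\end{thm}

We first explain how Theorem~\ref{thm:D} follows.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $k=1/R$. On the round sphere $\partial X$, the connection
$\nabla^\partial_\xi-\frac k2\cl(\xi)$ on $S^+$ is metric and flat. Let $u_0$ be
a parallel unit section for it. On $S^+$ we have
$\sigma\A=-\sum_i\cl(e_i)\nabla^\partial_{e_i}$, and so
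$\A u_0=\frac{mk}2\sigma u_0$. We apply Theorem~\ref{thm:abstract} with
$\varepsilon=0$. By \eqref{eq:sb} and \eqref{eq:young},
\begin{equation}\label{eq:boundary}
 mks+m\omega\langle J,\nn\rangle\leq m(kb+t\omega)N\leq h(R,\phi)N .
\end{equation}
Thus $\int_{\partial X}(h(R,\phi)-H)N\geq0$, where $N\geq1$.
\end{proof}

\subsection{The symmetric problem}

Put $\kappa=2/\sqrt m$. By (U3), we have $\inf\Up>0$, and there are positive
constants $c_1$ and $C$ with
\begin{equation}\label{eq:growth}
 |\Up'|\leq c_1\Up,\qquad|\Up'|\leq\kappa\Up+C,\qquad
 \Up(\phi)\leq Ce^{\kappa|\phi|}.
\end{equation}
Let $L=mc_1$. A \emph{path} is an $L$-Lipschitz function $\varphi$ on a
half-line $(-\infty,T]$. For $\tau'\leq\tau\leq T$, we set
\begin{align*}
 K(\tau,\tau')&=\exp\Bigl(-\int_{\tau'}^\tau(n+\dot\varphi^2/m)\Bigr),&
 A(\tau)&=(n-2)\int_{-\infty}^\tau e^{2(\tau-\tau')}K(\tau,\tau')\,\dd\tau',\\
 B(\tau)&=\int_{-\infty}^\tau\Up(\varphi(\tau'))K(\tau,\tau')\,\dd\tau',&
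 p(\tau)&=\int_{-\infty}^\tau\Up'(\varphi(\tau'))K(\tau,\tau')\,\dd\tau'.
\end{align*}
Since $\kappa|\dot\varphi|\leq1+\dot\varphi^2/m$, we have
\begin{equation}\label{eq:dominate}
 \Up(\varphi(\tau'))K(\tau,\tau')\leq
 Ce^{\kappa|\varphi(\tau)|}e^{-m(\tau-\tau')}.
\end{equation}
With $A_0=(n-2)/(n-2+L^2/m)$, it follows that
\begin{equation}\label{eq:AB}
 A_0\leq A\leq1,\qquad0<B\leq Ce^{\kappa|\varphi|},\qquad
 |p|\leq\min\{c_1B,\ \kappa B+C\}.
\end{equation}
The function $y=Ar^{-2}+B$, where $r=e^\tau$, solves \eqref{eq:ode1}.

For $k\geq0$, define
\begin{equation}\label{eq:eta}
 \eta(k,\phi)=\sup\bigl\{\sqrt{A(T)k^2+B(T)}:
 \varphi\text{ is a path with }\varphi(T)=\phi\bigr\}.
\end{equation}
This does not depend on $T$. We call a path \emph{optimal} if
$y(T)=\eta(e^{-T},\varphi(T))^2$. The restriction of an optimal path to a
smaller half-line is again optimal, because $y(T)-K(T,\tau)y(\tau)$ depends only
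on $\varphi|_{[\tau,T]}$.

\begin{lem}\label{lem:optimal}
The supremum in \eqref{eq:eta} is attained. Every optimal path defines a static
ball and satisfies $\dot\varphi=-mp/(2y)$. For such a path,
$\sup_{(-\infty,\tau]}|\varphi|$ is controlled by upper bounds for $\tau$ and
$|\varphi(\tau)|$. Moreover, $h(R,\phi)=m\,\eta(1/R,\phi)$.
\end{lem}

\begin{proof}
A maximizing sequence subconverges locally uniformly, and its derivatives
converge weakly in $L^2_{\mathrm{loc}}$. The kernel $K$ is upper semicontinuous
under this convergence. By \eqref{eq:dominate} and Fatou's lemma, so are $A$ and
$B$. Hence the supremum is attained.

Let $\varphi$ be optimal. If we vary $\dot\varphi$ in a bounded compactly
supported direction $w$ and keep $\varphi(T)$ fixed, then by Fubini's theorem
the first variation of $y(T)$ is
\[
 -\int_{-\infty}^Tw(\tau)K(T,\tau)
 \Bigl(p+\frac2my\dot\varphi\Bigr)(\tau)\,\dd\tau .
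\]
The function $v_*=-mp/(2y)$ satisfies $|v_*|\leq L/2$. We may therefore move in
the direction $w=v_*-\dot\varphi$, restricted to any bounded interval. The
variation is then $\frac2m\int Kyw^2$, which forces $\dot\varphi=v_*$. Since
$\dot p+(n+\dot\varphi^2/m)p=\Up'(\varphi)$, the path is smooth and solves
\eqref{eq:ode2}.

Next we study the center. Put $x=r^2e^{\kappa|\varphi|}$, so that
$r^2y\leq1+Cx$. By \eqref{eq:AB} and $m\kappa^2=4$, we have
\[
 \kappa|\dot\varphi|\leq\frac{2B+C}y=2-\frac{2Ar^{-2}-C}y
 \leq2-\frac{A_0}{1+Cx}\qquad\text{for }r\leq r_*,
\]
where $r_*>0$ depends only on $U$. Thus
$\frac{\dd}{\dd\tau}\log x\geq A_0/(1+Cx)$ for $r\leq r_*$. As $\tau$ decreases,
$x$ therefore decays exponentially, at a rate controlled by its initial value.
Since $|\dot\varphi|\leq LB/(2y)\leq Cx$, the asserted bound for $\varphi$
follows. In turn, we get $\dot\varphi=O(r^2)$.

Hence $\varphi$ is a Lipschitz function of $\varrho=r^2$, and
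$\partial_\varrho\varphi=-mp/(4A+4\varrho B)$. The substitution
$e^{2\tau'}=\varsigma\varrho$ turns $A$, $B$ and $p$ into integrals over
$\varsigma\in(0,1)$, with
\[
 K=\varsigma^{n/2}\exp\Bigl(-\frac2m\int_{\varsigma\varrho}^\varrho
 \varrho'\,\partial_\varrho\varphi(\varrho')^2\,\dd\varrho'\Bigr).
\]
These integrals are continuous up to $\varrho=0$, and they are of class $C^j$ in
$\varrho$ whenever $\varphi$ is. By induction, all these functions are smooth in
$\varrho$. As $A=1$ at $\varrho=0$, the data are smooth at the origin.

Conversely, consider any static ball. Integrating \eqref{eq:ode1} and
\eqref{eq:ode2} from the center gives $y=Ar^{-2}+B$ and $y\dot\varphi=-mp/2$. So
$|\dot\varphi|\leq L/2$, and the ball competes in \eqref{eq:eta}. This proves
the formula for $h$.
\end{proof}

\begin{lem}\label{lem:eta}
The function $\eta$ has the following properties.
\begin{enumerate}
\item[(i)] It is strictly convex in $k$. Its square is a convex function of
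$k^2$ with slopes in $[A_0,1]$.
\item[(ii)] The function $\log\eta^2$ is $c_1$-Lipschitz in $\phi$, and $\eta^2$
is locally Lipschitz in $\phi$, uniformly in $k$.
\item[(iii)] $k^2+\Up/n\leq\eta^2\leq k^2+P^2$.
\item[(iv)] For $k>0$ and $|v|\leq L$, we have, as $\ell\searrow0$,
\[
 \eta(k,\phi)^2\geq\eta(ke^\ell,\phi-v\ell)^2
 +\ell\Bigl((n-2)k^2+\Up(\phi)-(n+v^2/m)\,\eta(k,\phi)^2\Bigr)+o(\ell).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $B>0$, the function $\eta$ is an attained maximum of strictly convex
functions of $k$. Together with \eqref{eq:AB}, this gives (i). Adding a constant
$a$ to a path preserves $A$ and changes $B$ by a factor of at most $e^{c_1|a|}$.
With the bound for $B$, this gives (ii). For (iv), extend an optimal path by a
segment of slope $v$ and use \eqref{eq:ode1}.

The lower bound in (iii) comes from the constant path. For the upper bound, put
$z=r^{-2}+P(\varphi)^2-y$ along an optimal path. Condition (U2) says that
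$nP^2-\Up\geq mP'^2$. Hence \eqref{eq:ode1} implies
\begin{equation}\label{eq:bogomolny}
 \dot z+(n+\dot\varphi^2/m)z\geq
 \frac1m(P\dot\varphi+mP')^2+\frac1mr^{-2}\dot\varphi^2 .
\end{equation}
Since $r^nz\to0$ at the center, we conclude that $z\geq0$.
\end{proof}

\subsection{The Legendre transform}

We can now construct the potential.

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
For $0<t\leq1$, we define
\begin{equation}\label{eq:legendre}
 t\,\omega(t,\phi)=\min_{k\geq0}\bigl(\eta(k,\phi)-bk\bigr).
\end{equation}
Note that $\min_k(\sqrt{k^2+a^2}-bk)=t|a|$. By Lemma~\ref{lem:eta}(iii), the
minimum in \eqref{eq:legendre} exists, $\omega$ is continuous on
$(0,1]\times\R$, and $\sqrt{\Up/n}\leq\omega\leq|P|$. Inequality
\eqref{eq:young} holds by definition for $t>0$, and it reads $k\leq\eta$ for
$t=0$. It remains to verify Definition~\ref{def:super}.

Let $0<t<1$. By Lemma~\ref{lem:eta}(i), the minimizer $k=k(t,\phi)$ in
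\eqref{eq:legendre} is unique and positive. It therefore depends continuously on
$(t,\phi)$, and $\partial_t(t\omega)=kt/b$. Writing $\eta=\eta(k,\phi)$, we find
\begin{equation}\label{eq:dictionary}
 k=\frac bt(\omega+\rho),\qquad\eta=\frac{\omega+b^2\rho}t .
\end{equation}
With $\bar A=b\eta/k$, direct substitution gives
\begin{gather}
 \eta^2-k^2=\omega^2-b^2\rho^2,\qquad
 \bar A=\frac{\omega+b^2\rho}{\omega+\rho},\qquad
 (1-\bar A)k^2=b^2\rho(\omega+\rho),\label{eq:id1}\\
 n\eta^2-2bk\eta-(n-2)k^2
 =n\omega^2+b^2\bigl(2\omega\rho-(n-2)\rho^2\bigr).\label{eq:id2}
\end{gather}

\emph{Property (a).} For all $k'\geq0$, we have
$\eta(k',\phi)\geq\eta+b(k'-k)$. So $\bar A$ is a subgradient at $k^2$ of the
convex function $k'^2\mapsto\eta(k',\phi)^2$, and $A_0\leq\bar A\leq1$. Now
\eqref{eq:id1} shows that $0\leq b\rho\leq\omega$. It also shows that
$\rho\leq2\omega/A_0$ whenever $b^2\leq A_0/2$. Hence $\rho$ is bounded when
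$\phi$ is bounded.

The function $d(k,\phi)=\eta(k,\phi)^2-k^2$ is positive and non-increasing in
$k$. It is locally Lipschitz in $\phi$, uniformly in $k$. Thus it converges
locally uniformly to a continuous function $d_\infty(\phi)$ as $k\to\infty$. As
$t\to0$, we have $k\geq b\omega/t\to\infty$, and the subgradient inequality
gives
\[
 b^2\rho\,\omega\leq(1-\bar A)k^2\leq
 2\bigl(d(k/\sqrt2,\phi)-d(k,\phi)\bigr)\longrightarrow0 .
\]
Hence $\rho\to0$ and $\omega^2\to d_\infty$, locally uniformly in $\phi$. We
extend $\omega$ to $t=0$ accordingly.

\emph{Property (b).} Fix $0<t<1$. The function $\phi\mapsto t\omega(t,\phi)$ is
locally Lipschitz. Let $\phi$ be a point where it has a derivative $w$. We have
\[
 \eta(k',\phi')\geq t\omega(t,\phi')+bk',
\]
with equality at $(k,\phi)$. By Lemma~\ref{lem:eta}(ii), this implies
$|w|\leq c_1\eta/2$. It also implies
$\eta(ke^\ell,\phi-v\ell)\geq\eta+\ell(bk-vw)+o(\ell)$. Inserting this into
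Lemma~\ref{lem:eta}(iv), we get
\[
 0\geq2\eta(bk-vw)+(n-2)k^2+\Up-(n+v^2/m)\eta^2\qquad\text{for }|v|\leq L .
\]
The choice $v=-mw/\eta$ is allowed, and it yields
\[
 n\eta^2-2bk\eta-(n-2)k^2\geq\Up+mw^2 .
\]
The left-hand side of \eqref{eq:HJ} is continuous on $[0,1]\times\R$. By
\eqref{eq:id2}, equation \eqref{eq:HJ} therefore defines a continuous function
$q\geq0$, and $|w|\leq q$. Integration gives \eqref{eq:q} for $0<t<1$. The cases
$t=0$ and $t=1$ follow by continuity.
\end{proof}

\section{The ground state}\label{sec:ground}

We now let the radius tend to infinity. From here on, $\omega$ is the function
\eqref{eq:legendre}.

\subsection{The effective potential}

Define
\[
 \W_R(a)=R^n\Bigl(m\sqrt{1+R^{-2}}+\frac\lambda2a^2R^{-2\lambda}
 -h(R,aR^{-\lambda})\Bigr).
\]

\begin{prop}\label{prop:W0}
For every $a\in\R$, there are solitons with $\alpha=a$, and the infimum in
\eqref{eq:W0} is attained. The function $W_0$ is locally Lipschitz, and
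$\W_R\to(n-2\lambda)W_0$ locally uniformly as $R\to\infty$. If all solitons
satisfy $\beta=\beta_s(\alpha)$ for some function $\beta_s$, then
$W_0(a)=-\int_0^a\beta_s$.
\end{prop}

The proof requires uniform asymptotics for optimal paths. Put
$\theta=\min\{2,2\lambda\}$ and $\delta=\theta-(n-2\lambda)$. By (U1), we have
$\delta>0$ and $2<n/\lambda<4$.

\begin{lem}\label{lem:asymptotics}
Let $a$ range over a bounded set and let $R=e^T$ be large. Let $\varphi$ be an
optimal path with $\varphi(T)=aR^{-\lambda}$. Then there are bounded numbers
$\alpha_R=a+o(1)$ and $\beta_R$ such that, for $1\leq r\leq R$,
\begin{equation}\label{eq:expansion}
\begin{split}
 \varphi&=\alpha_Rr^{-\lambda}+\beta_Rr^{\lambda-n}+O(r^{\lambda-n-\delta}),\\
 \dot\varphi+\lambda\varphi
 &=-(n-2\lambda)\beta_Rr^{\lambda-n}+O(r^{\lambda-n-\delta}),\\
 \mu_r&=\W_R(a)+O(r^{-\delta}+r^{2\lambda-n}).
\end{split}
\end{equation}
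Moreover, $\W_R(a)$ is bounded, and $\W_R$ is touched from above at $a$ by a
differentiable function with derivative $-(n-2\lambda)\beta_R+o(1)$ at $a$. All
estimates are uniform in $a$, $R$ and the optimal path.
\end{lem}

\begin{proof}
For any path, put $z_0=r^{-2}+1+\frac\lambda m\varphi^2-y$. If
$|\varphi|+|\dot\varphi|=O(r^{-\lambda})$, then \eqref{eq:ode1} and (U1) give
\begin{equation}\label{eq:z0}
 \frac{\dd}{\dd\tau}(r^nz_0)=-\frac{\dot\varphi^2}m\,r^nz_0
 +\frac{r^n}m(\dot\varphi+\lambda\varphi)^2+O(r^{-\delta}).
\end{equation}
We first apply this to $a\max\{r,r_1\}^{-\lambda}$, which is a path if $r_1$ is
a large constant. Along it, $r^nz_0$ is bounded. The optimal path has at least
as large a value of $y(T)$. By (U2), it thus satisfies $R^nz(T)\leq C$, with $z$
as in \eqref{eq:bogomolny}.

Let $I(\tau)=\frac1m\int_\tau^T\dot\varphi^2$. Integrating \eqref{eq:bogomolny}
from $\tau$ to $T$ gives
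\[
 r^ne^{-I(\tau)}z(\tau)+r^{n-2}\bigl(1-e^{-I(\tau)}\bigr)\leq R^nz(T)\leq C .
\]
Both terms on the left are non-negative. Beyond a fixed radius, we therefore
have $I\leq Cr^{2-n}$ and $0\leq z\leq Cr^{-n}$. Summing the Cauchy--Schwarz
inequality over unit intervals in $\tau$, we obtain $|\varphi|\leq Cr^{-1/2}$
there. By Lemma~\ref{lem:optimal}, $\varphi$ is then uniformly bounded on all of
$(-\infty,T]$. The definition of $p$ now gives $|p|\leq Cr^{-1/2}$ for $r\geq1$.

We have $y=1+O(r^{-2}+\varphi^2)$. So the vector $\Xi=(\varphi,p)$ satisfies
\begin{equation}\label{eq:node}
 \dot\Xi=\begin{pmatrix}0&-m/2\\2\lambda(n-\lambda)/m&-n\end{pmatrix}\Xi
 +O\bigl((r^{-2}+|\Xi|^2)|\Xi|\bigr).
\end{equation}
The matrix has the eigenvalues $-\lambda$ and $\lambda-n$. The error term is
$O(r^{-1}|\Xi|)$, so Gronwall's inequality in an eigenbasis gives
$|\Xi|\leq Cr^{-\lambda}$. The error is then
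$O(r^{-\lambda-\theta})=O(r^{\lambda-n-\delta})$, and variation of constants
yields the first two lines of \eqref{eq:expansion}. Evaluating the first line at
$r=R$ shows that $\alpha_R=a+o(1)$.

Next, $z_0=z+O(|\varphi|^{n/\lambda})=O(r^{-n})$. Expanding the square root in
$H=m\sqrt y$ gives $\mu_r=\frac m2r^nz_0+O(r^{-\delta})$. In particular,
$\W_R(a)=\mu_R$ is bounded. The third line of \eqref{eq:expansion} follows by
integrating \eqref{eq:z0}.

Finally, use the shifted path $\varphi+(a'-a)R^{-\lambda}$ as a competitor in
\eqref{eq:eta}. This gives an upper bound for $\W_R(a')$ which is exact at
$a'=a$. Its derivative there is
\[
 R^{n-\lambda}\Bigl(\lambda\varphi-\frac{mp}{2\sqrt y}\Bigr)(T)
 =R^{n-\lambda}\bigl(\lambda\varphi+\sqrt y\,\dot\varphi\bigr)(T)
 =-(n-2\lambda)\beta_R+O(R^{-\delta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W0}]
Each $\W_R$ is locally Lipschitz. By Lemma~\ref{lem:asymptotics}, these
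functions are uniformly bounded and uniformly Lipschitz on bounded sets for
large $R$.

Let $R_i\to\infty$ and $a_i\to a$, and choose corresponding optimal paths. After
passing to a subsequence, the paths converge locally uniformly, and the numbers
$\beta_{R_i}$ and $\W_{R_i}(a_i)$ converge. Since $y$ is upper semicontinuous
and $\eta$ is continuous, the limit is optimal on every half-line, and the
functions $y$ converge as well. The limit inherits \eqref{eq:expansion}, and the
derivatives of $y$ are controlled by \eqref{eq:ode1} and \eqref{eq:ode2}. By
Lemma~\ref{lem:optimal}, it is therefore a soliton, with
\begin{equation}\label{eq:limit}
 \alpha=a,\qquad\beta=\lim\beta_{R_i},\qquad\mu=\lim\W_{R_i}(a_i).
\end{equation}
On the other hand, every soliton with $\alpha=a$ satisfies
$\mu_R\geq\W_R(R^\lambda\varphi(\log R))$ by the definition of $h$. Hence its
energy aspect is at least $\limsup\W_R(a)$. These two facts show that the
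infimum in \eqref{eq:W0} is attained and that $\W_R(a)\to(n-2\lambda)W_0(a)$.
The convergence is locally uniform because of the Lipschitz bound.

By Lemma~\ref{lem:eta}(iii), we have $\W_R(0)=0$. In the situation of the last
assertion, \eqref{eq:limit} shows that $\W_{R_i}'\to-(n-2\lambda)\beta_s$ almost
everywhere. The formula for $W_0$ follows by dominated convergence.
\end{proof}

\subsection{The energy inequality}

We first prove \eqref{eq:main}.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:A}]
Let $X_R$ be the complement in $M$ of the part $\{r>R\}$ of $\E$. Take the
section from the proof of Theorem~\ref{thm:D} on the round sphere of radius $R$.
Transfer it to $(\Sigma_R,g_R)$ by the isometric identification of spinor
bundles from \cite{BG}. By Definition~\ref{def:end}(i), the resulting unit
section $u_0$ satisfies the hypothesis of Theorem~\ref{thm:abstract} with
$k=1/R$ and $\varepsilon=O(R^{-n})$. We apply that theorem to $X_R$ with
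$\vartheta=R^{-2}$.

On $\Sigma_R$, we have $H\to m$ uniformly. We also have $\omega\to1$ uniformly,
because $\sqrt{\Up/n}\leq\omega\leq|P|$. So the integrand in \eqref{eq:abstract}
is at most $-2m|u_-|^2+o(1)(1+|u_-|^2)$. It follows that
\begin{equation}\label{eq:small}
 \int_{\Sph}|u_-|^2\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}
Now we insert \eqref{eq:boundary} into \eqref{eq:abstract} and multiply by $R$:
\begin{equation}\label{eq:final}
 R\int_{\Sigma_R}\Bigl(\bigl(h(R,\phi)-H\bigr)\bigl(1+|u_-|^2\bigr)
 +4\varepsilon|u_-|\Bigr)\geq-R^{-1}.
\end{equation}
By Proposition~\ref{prop:W0},
\[
 R^n\bigl(h(R,\phi)-H\bigr)=\mu_R-\W_R(R^\lambda\phi)
 \longrightarrow\mu-(n-2\lambda)W_0(\alpha)
\]
uniformly. In view of \eqref{eq:small}, the left-hand side of \eqref{eq:final}
converges to
\[
 \int_{\Sph}\bigl(\mu-(n-2\lambda)W_0(\alpha)\bigr)
 =E_W-(n-2\lambda)\int_{\Sph}\V(\alpha).\qedhere
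\]
\end{proof}

\subsection{Rigidity}

Suppose that equality holds in \eqref{eq:main}, and that $M$ has no boundary and
no other ends. For a solution of $\Cal(u)=0$, the definition of $Q$ can be
rewritten as $\nabla u=\Lambda(u)+Q$, where
\[
 \Lambda_\xi(u)=\frac12\gamma(\xi)\bigl(\omega+\rho-\rho t\chi\bigr)u
 -\langle\xi,\nu\rangle\zeta .
\]
The map $\Lambda$ is continuous and homogeneous of degree one in $u$. A product
of two or three distinct $\gamma(e_i)$ is skew-adjoint. Together with
\eqref{eq:zeta}, this gives
\begin{equation}\label{eq:Lambda}
\begin{split}
 2\langle\Lambda_\xi(u),u\rangle&=\omega\langle J,\xi\rangle,\\
 2\langle\Lambda_\xi(u),\gamma(\xi')u\rangle
 &=N\Bigl((\omega+b^2\rho)\langle\xi,\xi'\rangle
 -mb^2\rho\,\langle\xi,\nu\rangle\langle\xi',\nu\rangle\Bigr).
\end{split}
\end{equation}

\begin{lem}\label{lem:limit}
There is a nowhere vanishing $C^1$-section $u$ on $M$ with
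$\nabla u=\Lambda(u)$ and $J\wedge\nabla\phi=0$.
\end{lem}

\begin{proof}
The manifolds $X_R$ are compact. Let $u_R$ be $\sqrt R$ times the solution on
$X_R$ used above. By the last assertion of Theorem~\ref{thm:abstract}, equality
in \eqref{eq:main} implies
\[
 \int_{X_R}\bigl(|Q(u_R)|^2+G(u_R)\bigr)\longrightarrow0 .
\]

By \eqref{eq:Lambda}, we have $|\dd|u_R||\leq\frac12\omega|u_R|+|Q(u_R)|$. On
the end, $\omega\leq1+O(r^{-2\lambda})$ and
$|r\partial_r|_g=1+O(r^{-\epsilon}+r^{-2})$. Fix a compact coordinate annulus
$\Omega\subset\E$. For $(r,x)\in\Omega$, Gronwall's inequality along almost
every radial line gives
\[
 1\leq R^{-1/2}|u_R|(R,x)\leq
 C|u_R|(r,x)+C\int_r^R|Q(u_R)|(r',x)\,r'^{-3/2}\,\dd r' .
\]
The integral of the last term over $\Omega$ is at most $C\|Q(u_R)\|_{L^2}$.
Hence $\|u_R\|_{L^2(\Omega)}$ stays away from zero. We rescale so that this norm
equals one. The integral of $|Q|^2+G$ still tends to zero.

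Any solution of $\nabla u=\Lambda(u)$ in $H^1_{\mathrm{loc}}$ is of class $C^1$,
by repeated use of the Sobolev embedding. On a connected domain, it vanishes
either nowhere or everywhere, since $|\nabla u|\leq C|u|$ locally. It follows
that $u_R$ is bounded in $L^2(\Omega')$ for every compact connected smooth
domain $\Omega'\supset\Omega$. Indeed, otherwise we could normalize in
$L^2(\Omega')$ and use Rellich's theorem to find a non-zero solution which
vanishes on $\Omega$. Thus $u_R$ is bounded in $H^1_{\mathrm{loc}}$, and a
subsequence converges in $L^2_{\mathrm{loc}}$ to the desired section.
\end{proof}

\begin{proof}[Proof of the rigidity statement in Theorem~\ref{thm:A}]
Let $u$ be as in Lemma~\ref{lem:limit}. By \eqref{eq:Lambda},
\begin{equation}\label{eq:NJ}
 \nabla N=\omega J,\qquad
 \nabla J=N\bigl((\omega+b^2\rho)\,g-mb^2\rho\,\nu\otimes\nu\bigr).
\end{equation}
Where $J\neq0$, it follows that
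\begin{equation}\label{eq:nu}
 \nabla\nu=\frac{\omega+b^2\rho}t\,(g-\nu\otimes\nu),\qquad
 \nabla t=b^2\bigl(\omega-(n-2)\rho\bigr)\nu .
\end{equation}
So the integral curves of $\nu$ are geodesics, and the one-form dual to $\nu$ is
closed. The functions $N$, $t$ and $\phi$ are constant on the leaves of
$\nu^\perp$.

\emph{Case 1: $J$ has a zero $o$.} At each zero of $J$, we have
$\nabla J=N\omega g$, so each zero is a source. Near $o$, the field $\nu$ is
therefore the radial field. No integral curve runs into a zero, so $\nu$ remains
the velocity of each geodesic from $o$ for all positive times. In particular,
two such geodesics never meet again. By \eqref{eq:nu} and completeness, $\exp_o$
is a diffeomorphism, and $g$ and $\phi$ are spherically symmetric about $o$. The
second equation in \eqref{eq:nu} also shows that $b>0$ everywhere. By
\eqref{eq:dictionary}, the distance spheres have mean curvature
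$m\eta(k,\phi)$, where $k=k(t,\phi)$.

We claim that $1/k$ is their area radius. For $\xi$ tangent to a distance
sphere, \eqref{eq:dictionary} gives
\[
 \nabla^\partial_\xi u=\Lambda_\xi(u)-\frac\eta2\gamma(\xi)\chi u
 =\frac k{2b}\gamma(\xi)(t-\chi)u .
\]
Here $k$, $b$ and $t$ are constant, and $\chi$ is parallel for
$\nabla^\partial$. Differentiating again, we find that the curvature of
$\nabla^\partial$ on orthonormal vectors $\xi,\xi'$ maps $u$ to
$-\frac12k^2\cl(\xi)\cl(\xi')u$. On a round sphere of radius $r$, this curvature
is $-\frac12r^{-2}\cl(\xi)\cl(\xi')$. This proves the claim.

In the notation of Subsection~\ref{ss:ends}, we thus have
$y=\eta(1/r,\varphi)^2$ for all $r>0$. Parts (ii) and (iv) of
Lemma~\ref{lem:eta}, with $v=0$, give
\[
 \dot y\geq(n-2)r^{-2}+\Up(\varphi)-\bigl(n+c_1|\dot\varphi|\bigr)y .
\]
Comparison with the constraint shows that $|\dot\varphi|\leq mc_1=L$, so
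$\varphi$ is a path. Integrating the constraint from the center gives
$y\leq Ar^{-2}+B$. Hence $\varphi$ is optimal on every half-line, and the data
solve the static equations by Lemma~\ref{lem:optimal}.

Since $\varphi\to0$ at infinity, we also have $p\to0$. By \eqref{eq:node}, the
vector $\Xi$ decays like a power of $r$, and then Gronwall's inequality gives
$\varphi=O(r^{-\lambda})$. Lemma~\ref{lem:asymptotics} now shows that the data
form a soliton.

\emph{Case 2: $J$ has no zero.} The flow of $\nu$ is complete and permutes the
leaves of $\nu^\perp$. These leaves are the components of the level sets of $N$,
and $N$ increases strictly along the flow. Hence the flow identifies $M$ with
$\R\times\Sigma$, where $\Sigma$ is a leaf. Since $M$ has only one end, $\Sigma$
is not compact. The function $\phi$ is constant on each leaf and tends to zero
at infinity, so $\phi=0$.

Consequently, $\omega=1$ and $\rho=0$. Along each flow line, $t$ is a solution
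of $t'=1-t^2$ on all of $\R$ with values in $(0,1]$. Thus $t=1$, and
\eqref{eq:nu} gives $g=\dd x^2+e^{2x}g_\Sigma$. By
Definition~\ref{def:end}(i), $M$ has bounded curvature and positive injectivity
radius. Letting $x\to-\infty$, we see that $\Sigma$ is flat and simply
connected. So $M$ is hyperbolic space, which is the soliton with $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $a_R$ minimize the function
\[
 a'\longmapsto\W_R(a')+(n-2\lambda)W(a')+(a'-a)^2
\]
on $[a-1,a+1]$. By Proposition~\ref{prop:W0}, we have $a_R\to a$. The minimum
persists if we replace $\W_R$ by the function from Lemma~\ref{lem:asymptotics}
which touches it from above at $a_R$. Differentiating at $a_R$, we obtain
$\beta_R\to W'(a)$. Now \eqref{eq:limit} provides a soliton with $\alpha=a$,
$\beta=W'(a)$ and $\mu=(n-2\lambda)W_0(a)$. Its energy is
$(n-2\lambda)|\Sph|\min\V$.

By Theorem~\ref{thm:A}, no data have less energy. Data with the same energy
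realize equality in \eqref{eq:main}, so the last assertion follows from the
rigidity statement.
\end{proof}

\end{document}
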